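# Property T subfactors with Jones index below six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be an infinite $(2,3,7)$-generated Kazhdan group with no nontrivial unitary representation of dimension less than $8$. We associate to $\Gamma$ an endomorphism of index $2$ which generates an infinite tensor category with property T. This gives a continuum of extremal, infinite depth subfactors of the hyperfinite II$_1$ factor with index $3+2\sqrt2=5.828\ldots$ and property T standard invariant. These subfactors are reducible, and their index is the smallest possible for reducible ones.

## 0. Introduction

If $X$ is a bimodule over a II$_1$ factor $N$ with left and right dimension $d$, the two actions of $N$ on $L^2(N)\oplus X$ define an extremal subfactor of index $(1+d)^2$. Its standard invariant is governed by the tensor category that $X$ generates. For $d=1$ this category is a cyclic group. The next value allowed by Jones' theorem is $d=\sqrt2$, which gives the index $3+2\sqrt2$.

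Property T for standard invariants is due to Popa [Po]. Bisch and Popa [BP] proved that a group type inclusion $M^H\subset M\rtimes K$ of [BH] has it exactly when the group generated by $H$ and $K$ in $\operatorname{Out}M$ is a Kazhdan group. They obtained an infinite depth example of index $6$, and asked for an irreducible one of smaller index. Popa and Vaes [PV] extended the notion to tensor categories and, using work of Arano [A], found examples coming from $SU_q(n)$, of index larger than $9$. Further examples are in [J], [AV] and [VV]. As far as we know, no infinite depth example of index less than $6$ has been found, reducible or not.

We show that a single bimodule of dimension $\sqrt2$ can generate an infinite category with property T. This dimension is optimal. We obtain a continuum of property T standard invariants at index $3+2\sqrt2$, all realized on the hyperfinite factor. Our subfactors have $N'\cap M=\mathbb C^2$, so the irreducible case of the question in [BP] remains open. By known classification results, however, $3+2\sqrt2$ is the only index below $6$ at which an example with $\dim N'\cap M_1>2$ exists.

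Section 1 recalls the representation theory we need and proves two inequalities for projections. They belong to the local-to-global method of [Z], [DJ] and [EJ], a categorical version of which appears in [VV]. Section 2 contains the construction. We start from Izumi's Tambara–Yamagami endomorphism of a Cuntz algebra [I1], and adjoin order and disorder variables of Kramers–Wannier type. These variables produce an action of the wreath product $\Gamma\wr\mathbb F_2^3$ on each of sixteen fixed point algebras, and the overlaps of the sixteen actions force a spectral gap. The section ends with examples and the optimality of the index.

## 1. Property T

Tensor categories are rigid C\*-tensor categories with simple unit. We mostly work with sectors, that is, finite index homomorphisms between properly infinite factors, taken up to inner automorphisms. We write $\beta\prec\beta'$ for containment, $d(\beta)$ for the dimension, and $[\beta]$ for the class in the fusion algebra. We put $\tilde\beta=[\beta]/d(\beta)$.

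A $*$-representation of the fusion algebra is *admissible* if it is the component at the unit object of a representation of the tube algebra ([PV], [NY1], [GJ]). Every $\tilde\beta$ then acts as a contraction.

**Definition 1.1** ([PV], [NY1]). A countably generated tensor category $\mathcal C$ has *property T* if the following holds. Whenever an admissible representation has unit vectors $\xi_n$ with $\|\tilde\beta\xi_n-\xi_n\|\to0$ for all $\beta\in\mathcal C$, it has a nonzero vector fixed by every $\tilde\beta$.

**Theorem 1.2** ([PV], with [BP, corollary 2.3]). *The standard invariant of an extremal subfactor $N\subset M$ has property T in the sense of* [Po] *if and only if the category of $N$-$N$ bimodules generated by $L^2(M)$ has property T.*

We will pass between several factors by means of the next result.

**Proposition 1.3** ([NY2, section 4]). *Let $\mathcal B$ be a rigid C\*-2-category of sectors between finitely many factors $P_i$, with all $\mathcal B_{ij}$ nonzero. Every admissible representation of $\mathcal B_{ii}$ on a Hilbert space $\mathcal H_i$ extends to a $*$-representation of the fusion algebra of $\mathcal B$ on a space $\bigoplus_j\mathcal H_j$. Here a sector $\beta:P_k\to P_j$ acts as a bounded operator $[\beta]:\mathcal H_k\to\mathcal H_j$.*

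Indeed, it is shown there that the tube C\*-algebra of $\mathcal B_{ii}$ is a full corner in that of $\mathcal B$. One induces the representation and cuts down to the unit objects.

**Lemma 1.4.** *Let $\Gamma$ have no nontrivial unitary representation of dimension less than $8$, and let $\Gamma^4$ act unitarily on $\mathcal H$. Let $\Pi_1,\Pi_2,\Pi_3$ be the projections onto the vectors fixed by the subgroups*
$$\{(g,g,h,h)\},\qquad\{(g,h,g,h)\},\qquad\{(g,h,h,g)\},$$
*and put $D_i=1-\Pi_i$. Then*
$$(D_1+D_2)^2\ge\tfrac78(D_1+D_2),\qquad (D_1+D_2+D_3)^2\ge\tfrac74(D_1+D_2+D_3).$$

*Proof.* All $D_i$ vanish on the $\Gamma^4$-invariant vectors. It suffices to show that $\|\Pi_i\Pi_j\|\le1/8$ for $i\ne j$ on the orthogonal complement of these vectors. For then, on that complement, $\Pi_1+\Pi_2\le9/8$ and $\Pi_1+\Pi_2+\Pi_3\le5/4$.

Denote the four factors of $\Gamma^4$ by $\Gamma_1,\dots,\Gamma_4$. After decomposing $\mathcal H$ and permuting coordinates, we may assume that $\Gamma_1$ has no nonzero invariant vector and that $(i,j)=(1,2)$. Let $e$ and $f$ be the projections onto the vectors fixed by $\{(g,g,1,1)\}$ and $\{(g,1,g,1)\}$. Since $\Pi_1\le e$ and $\Pi_2\le f$, it is enough to prove $\|fe\|\le1/8$.

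Let $\mathcal A$ be the von Neumann algebra generated by $\Gamma_1$. For $\xi\in e\mathcal H$ we have $(g,1,1,1)\xi=(1,g^{-1},1,1)\xi$. Hence $\langle xy\xi,\xi\rangle=\langle yx\xi,\xi\rangle$ whenever $x\in\mathcal A$ and $y$ commutes with $\Gamma_2$. In particular,
$$\langle ufu^*\xi,\xi\rangle=\langle f\xi,\xi\rangle\qquad\text{for all unitaries }u\in\mathcal A.$$
In the same way, every vector in $f\mathcal H$ defines a trace on $\mathcal A$. So $f$ vanishes on the properly infinite part of $\mathcal A$.

The center of $\mathcal A$ commutes with $\Gamma^4$, so we may assume that $\mathcal A$ is of type II$_1$ or of type I$_k$ with $k$ finite. In the second case $k\ge8$, since otherwise $\Gamma_1$ would act trivially. In both cases $\mathcal A$ contains a unital copy of $M_k(\mathbb C)$ with $k\ge8$. Choose unitaries $u_1,\dots,u_{k^2}$ in it which are orthonormal for the trace. By polarization, $fu_l^*u_mf=0$ for $l\ne m$. The projections $u_lfu_l^*$ are therefore mutually orthogonal, and $k^2\|f\xi\|^2\le\|\xi\|^2$ for $\xi\in e\mathcal H$. ∎

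From now on $E=\mathbb F_2^3$, with its standard dot product.

**Lemma 1.5.** *Let $D_a$ and $D'_a$, for $0\ne a\in E$, be projections on a Hilbert space. Assume:*

i) *$T^2\ge\frac74T$ for $T=D_a+D_b+D_{a+b}$ and for $T=D'_a+D'_b+D'_{a+b}$, whenever $a\ne b$;*

ii) *$T^2\ge\frac78T$ for $T=D_a+D'_b$, whenever $a\cdot b=0$.*

*Then $\Delta=\sum_a(D_a+D'_a)$ satisfies $\Delta^2\ge\frac12\Delta$.*

*Proof.* Fix a vector $\xi$. Put $x_a=D_a\xi$, $y_a=D'_a\xi$, $x=\sum x_a$ and $y=\sum y_a$, and let
$$m=\langle\Delta\xi,\xi\rangle=\sum_a\big(\|x_a\|^2+\|y_a\|^2\big),\qquad m'=\|x\|^2+\|y\|^2.$$
In the Fano plane each point lies on three lines, and each pair of points lies on one. Summing i) over all lines gives $m'+2m\ge\frac{21}4m$, that is, $m'\ge\frac{13}4m$. Summing ii) gives
$$2\operatorname{Re}\sum_{a\cdot b=0}\langle x_a,y_b\rangle\ge-\tfrac38m.$$

The $7\times7$ matrix of the relation $a\cdot b=0$ is symmetric, and its square is twice the identity plus the all-ones matrix. It acts as $3$ on the constants and has norm $\sqrt2<3/2$ on their complement. Splitting $(x_a)$ and $(y_b)$ accordingly, we get
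$$2\operatorname{Re}\sum_{a\cdot b=0}\langle x_a,y_b\rangle\le\tfrac67\operatorname{Re}\langle x,y\rangle+\tfrac32\big(m-\tfrac17m'\big).$$
Hence $2\operatorname{Re}\langle x,y\rangle\ge\frac12m'-\frac{35}8m$, and
$$\|\Delta\xi\|^2=\|x+y\|^2\ge\tfrac32m'-\tfrac{35}8m\ge\tfrac12m.\qquad∎$$

## 2. Index two endomorphisms with property T

This section is devoted to the following theorem.

**Theorem 2.1.** *Let $\Gamma$ be an infinite group generated by elements $p,q$ with*
$$p^3=q^7=(pq^{-1})^2=1.$$
*Assume that $\Gamma$ has Kazhdan's property T and has no nontrivial unitary representation of dimension less than $8$. Then there are a II$_1$ factor $N$ and an irreducible $N$-$N$ bimodule $X$ of left and right dimension $\sqrt2$ such that:*

i) *the tensor category generated by $X$ has property T, and $\Gamma$ embeds in its group of invertible objects;*

ii) *the subfactor $N\subset M$ defined by $L^2(N)\oplus X$ is extremal, has index $3+2\sqrt2$ and infinite depth, and has property T standard invariant.*

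*If $\Gamma$ is residually finite, then $N$ and $M$ can be taken hyperfinite.*

The relations imply that $\Gamma$ is perfect. Fix a II$_1$ factor $B$ with separable predual and an embedding $\Gamma\subset\mathcal U(B)$ with $\Gamma\cap\mathbb C1=\{1\}$. One can always take $B=L(\Gamma*\mathbb Z)$. If $\Gamma$ is residually finite, we take $B$ hyperfinite, using the regular representations of a separating sequence of finite quotients.

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the basis of $E$, and let $s$ be the cyclic shift $\varepsilon_i\mapsto\varepsilon_{i+1}$. In the Cuntz algebra with generators $S_a$, $a\in E$, put
$$U(a)=\sum_b(-1)^{a\cdot b}S_bS_b^*,\qquad V(a)=\sum_bS_{a+b}S_b^*,\qquad\hat S_a=\frac1{\sqrt8}\sum_b(-1)^{a\cdot b}S_b.$$
Following [I1], define automorphisms $\gamma_a$ and $s$ and an endomorphism $\theta$ by
$$\gamma_a(S_b)=S_{a+b},\qquad s(S_a)=S_{sa},\qquad\theta(S_a)=\hat S_aU(a).$$
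We have $U(b)\hat S_a=\hat S_{a+b}$, $\theta(U(a))=V(a)$ and $\theta(\hat S_a)=\sum_bS_{a+b}S_bS_b^*$. From these formulas one checks on generators that
$$\gamma_a\theta=\theta,\qquad\theta\gamma_a=\operatorname{Ad}U(a)\,\theta,\qquad s\theta=\theta s,\qquad s\gamma_a=\gamma_{sa}s,\tag{1}$$
and that $\theta^2(x)=\sum_aS_a\gamma_a(x)S_a^*$.

These maps commute with the gauge action. They therefore preserve its unique KMS state, and extend to the injective factor $O_0$ which that state defines. Let $R_\infty$ be the injective III$_1$ factor, and let
$$O=(O_0\bar\otimes R_\infty)\rtimes\mathbb R$$
be the continuous core for a product state. It is the hyperfinite II$_\infty$ factor, and its canonical unitaries satisfy $\lambda_\tau S_a\lambda_\tau^*=8^{-i\tau}S_a$. Let all three maps act trivially on $R_\infty$. Let $\gamma$ and $s$ fix $\lambda_\tau$, and put $\theta(\lambda_\tau)=8^{i\tau/2}\lambda_\tau$, as in the canonical extension of [I2]. Since $\sum_aS_a\lambda_\tau S_a^*=8^{i\tau}\lambda_\tau$, all the identities above hold on $O$.

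Next we adjoin the order and disorder variables. Let $J=\{1,2,\dots\}\times\{0,1\}$. Write $|j|$ for the first coordinate of $j\in J$, called its *level*, and $j'$ for the other element of the same level. Put $\eta(j,k)=1$ if $|k|<|j|$ or $k=j$, and $\eta(j,k)=0$ otherwise. Then
$$\eta(j,k)+\eta(k,j')=1,\qquad\eta(j',k')=\eta(j,k).\tag{2}$$

Form the twisted crossed product of $O$ by $\bigoplus_J(E\oplus E)$ which is generated by $O$ and unitary representations $Z_j,Y_j$ of $E$, subject to the following relations.

- The $Z_j(a)$ commute with each other and with $O$.
- The $Y_j(a)$ commute with each other, and $Y_j(a)$ implements $\gamma_a$ on $O$.
- $Y_j(a)Z_k(b)=(-1)^{\eta(j,k)\,a\cdot b}Z_k(b)Y_j(a)$.

Let $P$ be the tensor product of this algebra with copies $B_c$ of $B$, one for each pair $c=(j,k)$ with $|j|=|k|$. We write $|c|=|j|$. Let $P_n$ be generated by $O$ and all $Z_j,Y_j,B_c$ of level at most $n$.

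We extend our maps, and define an involution $\pi$ which is trivial on $O$, by this table. In the last column the copies of $B$ are identified with one another.

| | $Z_j(b)$ | $Y_j(b)$ | $B_{(j,k)}$ |
|---|---|---|---|
| $\gamma_a$ | $(-1)^{a\cdot b}Z_j(b)$ | $Y_j(b)$ | $B_{(j,k)}$ |
| $s$ | $Z_j(sb)$ | $Y_j(sb)$ | $B_{(j,k)}$ |
| $\theta$ | $Y_j(b)$ | $U(b)Z_{j'}(b)$ | $B_{(k',j)}$ |
| $\pi$ | $Z_{j'}(b)$ | $Y_{j'}(b)$ | $B_{(j',k')}$ |

**Lemma 2.2.** *$P$ is a II$_\infty$ factor, and it is hyperfinite if $B$ is. The table defines normal maps on $P$ which satisfy* (1)*. The involution $\pi$ commutes with $\gamma$, $s$ and $\theta$, and*
$$\theta^2(x)=\sum_aS_a\,\gamma_a\pi(x)\,S_a^*.\tag{3}$$
*Moreover $\operatorname{Tr}\circ\,\theta=\sqrt8\operatorname{Tr}$, and the action $\gamma$ is outer.*

*Proof.* The algebra generated by $O$ and the $Z_j,Y_j$ of level at most $n$ is a crossed product of $O\otimes\ell^\infty(E^{2n})$ by $E^{2n}$. The matrix $\eta$ is unitriangular, so the action on $E^{2n}$ is simply transitive. This algebra is therefore a matrix amplification of $O$. Thus the $P_n$ form an increasing sequence of II$_\infty$ factors with compatible traces, which proves the first assertion.

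The endomorphism $\theta$ preserves the first two defining relations by (1). It preserves the third because
$$U(a)Z_{j'}(a)\,Y_k(b)=(-1)^{(1+\eta(k,j'))\,a\cdot b}\,Y_k(b)\,U(a)Z_{j'}(a),$$
and the sign is the required one by (2). For $\gamma$, $s$ and $\pi$ the verification is immediate. On the twisted crossed product each map commutes with the canonical expectation onto $O$, so it extends normally.

The identities are checked on generators. For instance,
$$\theta^2(Z_j(b))=U(b)Z_{j'}(b),\qquad\theta^2(Y_j(b))=V(b)Y_{j'}(b)=\sum_aS_aY_{j'}(b)S_a^*.$$
By (3) we have $\operatorname{Tr}\circ\,\theta^2=8\operatorname{Tr}$. So $\operatorname{Tr}\circ\,\theta$ is a semifinite normal trace, and it equals $\sqrt8\operatorname{Tr}$.

Finally, for $|j|>n$,
$$Z_j(a)\text{ commutes with }P_n,\qquad Y_j(a)\text{ implements }\gamma_a\text{ on }P_n.\tag{4}$$
So the $Z_j(a)$ form central sequences. Inner automorphisms fix these asymptotically, and $\gamma_b$ does not fix all of them if $b\ne0$. ∎

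For a subspace $F\subset E$, let $P^F$ be the fixed point factor of $\gamma|_F$. Let $\iota_F:P^F\to P$ be the inclusion, and put $F^\#=sF^\perp$. The group $K=E\oplus E$ acts on every $P^F$ by
$$\delta_{(a,b)}=\gamma_a\operatorname{Ad}U(b).$$
We give $K$ its dot product. The map $t(a,b)=(sb,sa)$ is orthogonal. Put $\Theta=s\theta$.

**Lemma 2.3.** i) *For $F\subset F'$, the inclusion $\iota:P^{F'}\to P^F$ satisfies*
$$\iota\bar\iota=\bigoplus_{a\in F'/F}\delta_{(a,0)},\qquad\bar\iota\iota=\bigoplus_{b\in F^\perp/F'^\perp}\delta_{(0,b)}.$$

ii) *There are isomorphisms $\Theta_F:P^F\to P^{F^\#}$ which scale $\operatorname{Tr}$ by $\sqrt8/|F|$ and satisfy, as sectors,*
$$\Theta_F\,\delta_y=\delta_{ty}\,\Theta_F,\qquad\Theta\,\iota_F=\bigoplus_{b\in E/F^\#}\gamma_b\,\iota_{F^\#}\Theta_F.\tag{5}$$

*Proof.* The unitaries $U(a)$ normalize $\theta(P)\subset P^E$, and they lie in distinct spectral subspaces of $\gamma$. Hence $\sum_a\theta(P)U(a)$ is a von Neumann algebra. It contains $\hat S_a=\theta(S_a)U(a)$, and hence all $S_b$. It therefore contains $S_0^*\theta^2(x)S_0=\pi(x)$ for every $x$, so it equals $P$. It follows that
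$$P^F=\sum_{b\in F^\perp}\theta(P)U(b).$$
Thus $P^{F'}\subset P^F$ is both a fixed point inclusion for $F'/F$ and a crossed product inclusion for $F^\perp/F'^\perp$. This gives i).

Let $e_F=|F|^{-1}\sum_{a\in F}U(a)$. By (1) and the formula just proved, $\phi(x)=\theta(x)e_F$ is an isomorphism of $P^F$ onto $e_FP^{F^\perp}e_F$. It scales the trace by $\sqrt8/|F|$. Choose an isometry $\nu\in P^{F^\perp}$ with range $e_F$, and put
$$\Theta_F(x)=s(\nu^*\phi(x)\nu).$$
We have $V(b)=\theta(U(b))\in P^E$ and $V(b)e_FV(b)=\gamma_b(e_F)$. Therefore
$$\phi\,\gamma_a=\operatorname{Ad}U(a)\,\phi,\qquad\phi\operatorname{Ad}U(b)=\operatorname{Ad}V(b)\,\gamma_b\,\phi.$$
This gives the first identity in (5). The projections $\gamma_b(e_F)$, $b\in E/F^\perp$, add up to $1$, and $\theta(x)\gamma_b(e_F)=\gamma_b\phi(x)$ for $x\in P^F$. This gives the second. ∎

We now bring in $\Gamma$. Put
$$I_F=F^\perp\oplus F\subset K,\qquad A_F=K/I_F^\perp\cong\mathbb F_2^3.$$
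Let $L_F\cong\Gamma^8$ be the group of functions $f:K\to\Gamma$ which factor through $A_F$, and let $G_F=L_F\rtimes A_F$.

For $0\ne v\in K$, let $\Gamma_v\cong\Gamma^2$ consist of the functions which depend only on $z\cdot v$. Then $\Gamma_v\subset L_F$ for $v\in I_F$. As $v$ runs through a basis of $I_F$, the $\Gamma_v$ generate $L_F$. Indeed, a double commutator of functions supported on three independent affine planes of $A_F$ is supported at one point, and $\Gamma$ is perfect.

**Lemma 2.4.** *There are trace preserving actions $\alpha$ of $L_F$ on $P^F$ with the following properties.*

i) *Together with $\delta$, the action $\alpha$ defines a homomorphism $G_F\to\operatorname{Out}P^F$, which is injective on the constant functions $\Gamma$.*

ii) *If $F\subset F'$ and $f\in L_F\cap L_{F'}$, the two automorphisms $\alpha_f$ agree on $P^{F'}$.*

iii) *$\Theta_F\,\alpha_f=\alpha_{f\circ t^{-1}}\,\Theta_F$ as sectors.*

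*Proof.* For $c=(j,k)$ and $v=(a,b)\in K$, put $W_c(v)=Z_j(a)Y_k(b)$. For $f:K\to\Gamma$, put
$$w_c(f)=\sum_{v\in K}W_c(v)\,\hat f(v)_c,\qquad\hat f(v)=\frac1{64}\sum_{z\in K}(-1)^{z\cdot v}f(z)\in B.$$
The subscript $c$ places an element of $B$ in $B_c$. If $f\in L_F$, then $\hat f$ is supported on $I_F$.

The maps $W_c|_{I_F}$ are mutually commuting representations of $I_F$ in $P^F$. If $E_c(z)$, $z\in A_F$, are the spectral projections of $W_c|_{I_F}$, then $w_c(f)=\sum_zE_c(z)f(z)_c$. So the $w_c$ are mutually commuting unitary representations of $L_F$ in $P^F$. By (4), $w_c(f)$ commutes with $P_n^F$ when $|c|>n$. The formulas
$$\alpha_f|_{P_n^F}=\operatorname{Ad}\prod_{|c|\le n}w_c(f)$$
are therefore compatible, and they define a trace preserving action. The unitaries $w_c(f)$ do not depend on $F$, which gives ii).

We have $\delta_y(W_c(v))=(-1)^{y\cdot v}W_c(v)$, so $\delta_y\alpha_f\delta_y^{-1}=\alpha_{f(\cdot+y)}$. For $y\in I_F^\perp=F\oplus F^\perp$, the automorphism $\delta_y$ is inner on $P^F$. A constant function $g\ne1$ acts as $\operatorname{Ad}g\ne\mathrm{id}$ on every $B_c$. It thus moves a central sequence, and is outer. This proves i).

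Let $(a,b)\in I_F$. Then $a\cdot b=0$ and $U(b)e_F=e_F$, so
$$\theta\big(W_{(j,k)}(a,b)\big)e_F=W_{(k',j)}(b,a)\,e_F,$$
and $W_{(k',j)}(b,a)$ commutes with $e_F$. Since $\theta$ maps $B_{(j,k)}$ to $B_{(k',j)}$, we obtain $\phi\,\alpha_f=\alpha_{f'}\,\phi$, where $f'(a,b)=f(b,a)$. Composing with $s$ gives iii). ∎

We can now define the endomorphism. The map $t$ permutes the standard basis of $K$ cyclically, in the order
$$v_1=(\varepsilon_1,0),\quad v_2=(0,\varepsilon_2),\quad v_3=(\varepsilon_3,0),\quad v_4=(0,\varepsilon_1),\quad v_5=(\varepsilon_2,0),\quad v_6=(0,\varepsilon_3).$$
Let $F_1=\langle\varepsilon_2\rangle$ and $F_2=F_1^\#=\langle\varepsilon_1,\varepsilon_2\rangle$. Then $I_{F_1}=\langle v_1,v_2,v_3\rangle$ and $I_{F_2}=\langle v_2,v_3,v_4\rangle$. Put $Q=P^{F_1}$, and let $\rho_0$ be the composition of $\Theta_{F_1}$ with the inclusion $P^{F_2}\subset Q$. This is an endomorphism of $Q$ of index $2$.

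We use the coordinates $z_i=z\cdot v_i$, $i=1,2,3$, on $A_{F_1}$. Let $g_i\in A_{F_1}$ be the class of $v_i$. We write elements of $G_{F_1}$ for their sectors. For $h:\mathbb F_2^2\to\Gamma$, put $h_{12}(z)=h(z_1,z_2)$ and $h_{23}(z)=h(z_2,z_3)$. Lemmas 2.3 and 2.4 give
$$\rho_0\bar\rho_0=1\oplus g_1,\quad\bar\rho_0\rho_0=1\oplus g_3,\quad\rho_0g_1=g_2\rho_0,\quad\rho_0g_2=g_3\rho_0,\quad\rho_0h_{12}=h_{23}\rho_0.\tag{6}$$

Define $r:\mathbb F_2^2\to\Gamma$ by $r(0,0)=p$, $r(1,1)=q$ and $r(0,1)=r(1,0)=1$. Set
$$\rho=r_{23}\,\rho_0=\rho_0\,r_{12},$$
and let $\mathcal C$ be the tensor category generated by $\rho$ and $\bar\rho$.

**Proposition 2.5.** *$\mathcal C$ contains $G_{F_1}$ and $\rho_0$.*

*Proof.* Let $H$ be the subgroup of those elements of $G_{F_1}$ whose sectors lie in $\mathcal C$. If $\rho x=x'\rho$, then $x'\prec\rho x\bar\rho$ and $x\prec\bar\rho x'\rho$. So in that case $x\in H$ if and only if $x'\in H$.

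By (6), $\rho\bar\rho=1\oplus g_1$ and $\bar\rho\rho=1\oplus g_3$. Hence $g_1,g_3\in H$. Also
$$\rho g_1=(r_{23}g_2r_{23}^{-1})\,\rho,\qquad g_3\rho=\rho\,(r_{12}^{-1}g_2r_{12}).$$
So $H$ contains both elements in parentheses. Their product is the function
$$f(z)=r(z_2,z_3)\,r(z_2+1,z_3)^{-1}\,r(z_1,z_2+1)^{-1}\,r(z_1,z_2),$$
whose values are as follows.

| $(z_1,z_3)$ | $(0,0)$ | $(1,1)$ | $(1,0)$ | $(0,1)$ |
|---|---|---|---|---|
| $z_2=0$ | $p^2$ | $q^{-2}$ | $pq^{-1}$ | $q^{-1}p$ |
| $z_2=1$ | $p^{-2}$ | $q^2$ | $p^{-1}q$ | $qp^{-1}$ |

Call a set on which $(z_1,z_3)$ is constant a *column*. The entries in the last two columns have square $1$. Thus $f^{14}$ is supported on one column, with values $(p,p^{-1})$. Likewise $f^{18}$ is supported on one column, with values $(q^{-1},q)$.

Conjugation by $g_1$ and $g_3$ permutes the columns transitively. So $H$ contains every function supported on one column whose pair of values lies in
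$$\Lambda=\big\langle(p,p^{-1}),(q,q^{-1})\big\rangle\subset\Gamma\times\Gamma.$$
Both coordinate projections of $\Lambda$ are onto $\Gamma$.

Fix $i\in\mathbb F_2$. Let $h$ satisfy $(h(i,0),h(i,1))\in\Lambda$ and $h(i+1,\cdot)=1$. Then $h_{12}\in H$. Since $\rho h_{12}=(rhr^{-1})_{23}\,\rho$, we get $(rhr^{-1})_{23}\in H$. This function is supported on the plane $z_2=i$. As $h$ varies, its value at any given point of that plane runs through $\Gamma$.

A column meets this plane in one point. Taking commutators, we see that $H$ contains every function supported at one point whose value there is a commutator. Since $\Gamma$ is perfect, $L_{F_1}\subset H$. Then $g_2\in H$ and $\rho_0=r_{23}^{-1}\rho\in\mathcal C$. ∎

The next step spreads this conclusion to all the factors $P^F$. Call $v\in K$ *pure* if it is a nonzero element of $E\oplus0$ or of $0\oplus E$. For pure $v$, the set of those $F$ with $v\in I_F$ has a least or a greatest element. It is therefore connected by inclusions.

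**Lemma 2.6.** *There is a rigid C\*-2-category $\mathcal B$ of sectors between the factors $P^F$ whose corner at $Q$ is $\mathcal C$, and which contains all inclusions, all $G_F$, all $\Theta_F$, and $\Theta$.*

*Proof.* Put $\kappa=\iota_{F_1}$. Declare that $\beta:P^{F'}\to P^F$ belongs to $\mathcal B$ if
$$\bar\kappa\,\iota_F\,\beta\,\bar\iota_{F'}\,\kappa\in\mathcal C.$$
This class is closed under sums, subsectors and conjugates. It is closed under composition because $\mathrm{id}\prec\bar\iota_F\kappa\bar\kappa\iota_F$.

By Lemma 2.3, $\bar\kappa\kappa$ is a sum of elements of $A_{F_1}$, so it lies in $\mathcal C$. Hence the corner at $Q$ is $\mathcal C$. Since $\bar\kappa\gamma_a\kappa=\bar\kappa\kappa\gamma_a$, the automorphisms $\gamma_a$ of $P$ lie in $\mathcal B$. Each $\iota_F\bar\iota_F$ is a sum of these, so all identities and inclusions lie in $\mathcal B$. So do all $\delta_y\prec\bar\iota_F\delta_y\iota_F$.

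From $\rho_0\in\mathcal C$ we get $\Theta_{F_1}\in\mathcal B$. By (5), $\Theta\prec\Theta\kappa\bar\kappa$ lies in $\mathcal B$. Then so does every $\Theta_F\prec\bar\iota_{F^\#}\Theta\iota_F$.

Call a pure vector $v$ *good* if the sectors of $\Gamma_v$ on $P^F$ lie in $\mathcal B$, where $v\in I_F$. By Lemma 2.4 ii), this does not depend on $F$. By Lemma 2.4 iii), $t$ preserves goodness. The vector $v_1$ is good by Proposition 2.5, so all six $v_i$ are good.

Now $\Gamma_{v_1},\Gamma_{v_3},\Gamma_{v_5}$ generate $L_0$, and $\Gamma_{v_2},\Gamma_{v_4},\Gamma_{v_6}$ generate $L_E$. Hence every pure vector is good. Each $I_F$ has a basis of pure vectors, so every $L_F$ lies in $\mathcal B$. ∎

**Theorem 2.7.** *$\mathcal C$ has property T.*

*Proof.* Take an admissible representation of $\mathcal C$ with almost invariant unit vectors $\xi_n$. By Proposition 1.3, extend it to a representation of the fusion algebra of $\mathcal B$ on $\bigoplus_F\mathcal H_F$. Each $G_F$ acts unitarily on $\mathcal H_F$. Let $\mathcal K_F\subset\mathcal H_F$ be the space of $A_F$-invariant vectors.

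For an inclusion $\iota:P^{F'}\to P^F$, the operator $\tilde\iota$ intertwines $\delta$. By Lemma 2.3 i), both $\tilde\iota^*\tilde\iota$ and $\tilde\iota\tilde\iota^*$ are averages of $\delta$ over subgroups. So $\tilde\iota$ restricts to a unitary $\mathcal K_{F'}\to\mathcal K_F$. These unitaries are compatible with composition. We use them to identify all the $\mathcal K_F$ with one space $\mathcal K$.

Let $v\in I_F$ be pure. The projection onto the $\Gamma_v$-invariant vectors of $\mathcal H_F$ commutes with $A_F$, so it restricts to a projection $\Pi_v$ on $\mathcal K$. By Lemma 2.4 ii), $\Pi_v$ does not depend on $F$. Put $D_v=1-\Pi_v$.

If $v\ne v'$ lie in the same $I_F$, the functions of $(z\cdot v,z\cdot v')$ form a subgroup $\Gamma^4$ of $L_F$. Inside it, $\Gamma_v$, $\Gamma_{v'}$ and $\Gamma_{v+v'}$ are the three subgroups of Lemma 1.4. We apply that lemma in three situations:

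- to $(a,0)$ and $(b,0)$, with $F=0$;
- to $(0,a)$ and $(0,b)$, with $F=E$;
- to $(a,0)$ and $(0,b)$ when $a\cdot b=0$, with $F=\langle b\rangle$.

Restricting the resulting inequalities to $\mathcal K$ gives the hypotheses of Lemma 1.5. Hence
$$\Delta=\sum_{v\text{ pure}}D_v\qquad\text{satisfies}\qquad\Delta^2\ge\tfrac12\Delta.\tag{7}$$

By (5), the unitaries $[\Theta_F]:\mathcal K_F\to\mathcal K_{F^\#}$ all define the same unitary $u$ on $\mathcal K$, namely the restriction of $\tilde\Theta$ to $\mathcal K_0$. In particular, $u$ is the restriction of $\tilde\rho_0$ to $\mathcal K_{F_1}$. By Lemma 2.4 iii), $uD_vu^*=D_{tv}$, so $u$ commutes with $\Delta$. By (3), $\Theta^2=\bigoplus_a\gamma_as^2\pi$. Thus $u^2$ is the restriction of $[s^2\pi]$ to $\mathcal K_0$, and $u^{12}=1$.

Since $A_{F_1}$ is finite, we may assume $\xi_n\in\mathcal K_{F_1}=\mathcal K$. Then $\|u\xi_n-\xi_n\|\to0$. The groups $\Gamma_{v_1},\Gamma_{v_2},\Gamma_{v_3}$ lie in $\mathcal C$ and have property T, so $D_{v_i}\xi_n\to0$ for $i=1,2,3$. Conjugating by $u^3$ gives the same for $i=4,5,6$.

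Viewed in $\mathcal H_0$, the $\xi_n$ are therefore almost invariant under a generating set of the Kazhdan group $L_0$. So their distance to the $L_0$-invariant vectors tends to $0$. The same holds for $L_E$ in $\mathcal H_E$. Hence $D_v\xi_n\to0$ for every pure $v$.

By (7), the projection $\xi_n'$ of $\xi_n$ onto $\ker\Delta$ satisfies $\|\xi'_n-\xi_n\|\to0$. For large $n$, the vector
$$\zeta=\frac1{12}\sum_{k=0}^{11}u^k\xi'_n$$
is nonzero, lies in $\ker\Delta$, and is fixed by $u$. Viewed in $\mathcal H_{F_1}$, it is fixed by $L_{F_1}$ and by $\tilde\rho_0$, and hence by $\tilde\rho$.

A contraction and its adjoint have the same fixed vectors. So $\tilde\beta\zeta=\zeta$ for every word $\beta$ in $\rho$ and $\bar\rho$. Finally, $\tilde\beta$ is a convex combination of the contractions attached to the irreducible summands of $\beta$, so each of these fixes $\zeta$. ∎

*Proof of Theorem 2.1.* Let $e\in Q$ be a nonzero finite projection, and put $N=eQe$. This II$_1$ factor is hyperfinite if $B$ is. Under the usual equivalence between sectors of $Q$ and $N$-$N$ bimodules, $\rho$ corresponds to $X=eL^2(Q)\rho(e)$, with the right action given by $\rho$.

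By Lemma 2.3 ii), $\operatorname{Tr}\circ\,\rho=\sqrt2\operatorname{Tr}$. So the left dimension of $X$ is $\sqrt2$. The index of $\rho$ is $2$, so $X$ is irreducible and its right dimension is also $\sqrt2$. Part i) now follows from Theorem 2.7, Proposition 2.5 and Lemma 2.4 i).

Let $M$ be the commutant of the right action of $N$ on $L^2(N)\oplus X$. Then $[M:N]=(1+\sqrt2)^2$. The inclusion is extremal, since each irreducible summand has equal left and right dimensions. As an $N$-$N$ bimodule,
$$L^2(M)\cong L^2(N)\oplus X\oplus\bar X\oplus(X\otimes_N\bar X),$$
and this generates the same category as $X$. That category is infinite because it contains $\Gamma$. Theorem 1.2 completes the proof. ∎

To produce examples we use two known facts about the elementary groups $E_n(S)$ of a finitely generated unital ring $S$. Ershov and Jaikin-Zapirain [EJ] proved that $E_n(S)$ has property T for $n\ge3$. Lucchini, Tamburini and Wilson [LTW] proved that, for all sufficiently large $n$, it is generated by elements $x,y$ with $x^2=y^3=(xy)^7=1$. We take $p=y$ and $q=xy$.

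For $n\ge9$, the group $E_n(S)$ has no nontrivial representation of dimension less than $8$. Such a representation is trivial on the alternating group $\operatorname{Alt}(n)$, so the image of $e_{ij}(a)$ does not depend on $(i,j)$. Then $e_{13}(a)=[e_{12}(a),e_{23}(1)]$ has the same image as $[e_{12}(a),e_{12}(1)]=1$.

So Theorem 2.1 applies to every infinite quotient of $E_n(S)$ for large $n$. By [LTW], it applies for instance to $SL_n(\mathbb Z)$ for $n\ge287$.

**Corollary 2.8.** *There are $2^{\aleph_0}$ extremal, infinite depth subfactors of the hyperfinite II$_1$ factor with index $3+2\sqrt2$ whose standard invariants have property T and are pairwise nonisomorphic.*

*Proof.* Let $S=\mathbb Z\langle\mathsf x,\mathsf y\rangle$ be the free ring on two generators, and fix a large $n$. For a prime $k$, map $S$ onto $M_k(\mathbb F_2)$ by sending $\mathsf x$ to the cyclic permutation matrix and $\mathsf y$ to the first diagonal matrix unit. For an infinite set $\Sigma$ of primes, let $\Gamma_\Sigma$ be the image of $E_n(S)$ in $\prod_{k\in\Sigma}E_n(M_k(\mathbb F_2))$. This group is infinite and residually finite. Let $\mathcal C_\Sigma$ be the category given by Theorem 2.1.

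For a prime $\ell$, the element $e_{12}(\mathsf y\mathsf x^\ell\mathsf y)$ is nontrivial in $\Gamma_\Sigma$ exactly when $\ell\in\Sigma$. So the homomorphisms from $E_n(S)$ to the groups of invertible objects of the $\mathcal C_\Sigma$ have pairwise distinct kernels. A countable group receives only countably many homomorphisms from the finitely generated group $E_n(S)$. Hence each standard invariant occurs for only countably many $\Sigma$. ∎

The dimension $\sqrt2$ in Theorem 2.1 cannot be lowered. An object of smaller dimension is invertible, so it generates a cyclic group, and an infinite cyclic group does not have property T. The corresponding statement for subfactors is next. Its irreducible part only collects results from the literature.

**Proposition 2.9.** *Let $N\subset M$ be an extremal, infinite depth subfactor of index less than $6$ with property T standard invariant.*

i) *If $N'\cap M\ne\mathbb C$, then $[M:N]=3+2\sqrt2$.*

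ii) *If $N'\cap M=\mathbb C$, then $[M:N]>21/4$ and $N'\cap M_1=\mathbb C1+\mathbb Ce_N$.*

*Proof.* By extremality, $[M:N]=(\sum d_i)^2$, where the $d_i$ are the dimensions of the irreducible summands of the $N$-$M$ bimodule $L^2(M)$. By Jones' theorem, each $d_i$ is $1$, or $\sqrt2$, or at least $(1+\sqrt5)/2$. If there is more than one summand, $\sum d_i<\sqrt6$ leaves only $(1,1)$ and $(1,\sqrt2)$. In the first case the category is generated by one invertible object, which we have excluded. This proves i).

An infinite depth standard invariant with property T is not amenable and does not have the Haagerup property ([Po], [PV]). Standard invariants of index at most $4$ are amenable. By [JMS] and [AMP], an irreducible, infinite depth standard invariant with index in $(4,21/4]$ is Temperley–Lieb–Jones or Fuss–Catalan. Both have the Haagerup property [PV]. Finally, by [LMP], an irreducible subfactor with index in $(3+\sqrt5,6)$ and $\dim N'\cap M_1>2$ has finite depth. ∎

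Our construction leaves the following questions open.

a) Can case ii) of Proposition 2.9 occur? This is what remains of the question of Bisch and Popa. A negative answer would make $3+2\sqrt2$ the least index of any extremal, infinite depth subfactor with property T standard invariant.

b) The category $\mathcal C$ is defined for every $(2,3,7)$-generated group $\Gamma$. Does property T for $\mathcal C$ imply property T for $\Gamma$, as it does for the group type inclusions of [BP]?

c) Can a single object of dimension $(1+\sqrt5)/2$ generate an infinite category with property T?
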